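# MANIN'S FORMULA FOR ITERATED INTEGRALS AND THE LEIBNIZ RULE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin expressed iterated integrals of Fourier series, multiplied by powers of $z$, as explicit linear combinations of multiple Dirichlet series. We give a short proof of his formula. We integrate pure exponentials and differentiate the result with respect to their frequencies. One application of the Leibniz rule then produces all the summation ranges, factorials and signs.

## §0. Introduction and summary

This note concerns Theorem 3.2 of Manin's paper [Ma]. We show that the multiple sum in that theorem is a partial derivative, written out in full, of the function
$$
\Phi(n_1,\dots ,n_k)=\frac{e^{2\pi i(n_1+\dots +n_k)z}}{n_1(n_1+n_2)\cdots (n_1+\dots +n_k)} .
\tag{0.1}
$$

**0.1. Iterated integrals and Dirichlet series.** The Mellin transform of a cusp form is the product of a gamma factor and a Dirichlet series. Manin found the counterpart of this fact for iterated integrals of forms $f(z)z^{m-1}dz$ with integers $m\ge 1$. Such an integral from $i\infty$ to $z$ is a finite combination of multiple Dirichlet series with exponential convergence factors. The precise statement is Theorem 1.2 below.

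We take this as the main theorem of [Ma]. It is the result singled out and developed in [ChI], and the only one of the four theorems of [Ma] whose proof needs an auxiliary construction. The other three (2.3, 4.2, 5.3) follow respectively from a change of variable, a regrouping of terms, and multilinearity. They are neither used nor treated here.

**0.2. Earlier proofs.** The proofs known to us follow one of two plans.

(a) In [Ma], 3.3–3.4, auxiliary polynomials are defined by a recursion involving a rescaling and the operator $(1+\partial_t)^{-1}$. One induction computes these polynomials, and a second expresses the iterated integrals through them. Jin [J] uses the same operator for Eisenstein series.

(b) Choie and Ihara ([ChI], Propositions 1 and 2) introduce auxiliary iterated integrals, in which powers of the variables are replaced by powers of their consecutive differences. An induction with the binomial theorem relates these to Manin's integrals, and a second induction gives their Fourier expansions. Yokomizo [Y] extends this method to forms with constant terms. Bringmann and Diamantis ([BD], Proposition 3.1) follow it for integrals between cusps, and evaluate the auxiliary integrals by reducing them to gamma integrals. This is the simplest earlier argument that we know, and the closest to ours.

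The present note follows a third plan.

(c) We omit the powers of $z$ while integrating, and restore them afterwards by differentiating in the Fourier indices. No auxiliary polynomials or integrals with difference kernels occur, and no multiple sum is carried through an induction. There is no integration by parts and no gamma integral: the only function we integrate explicitly is the exponential.

The tools are classical. The evaluation (1.5) is familiar from the energy denominators of perturbation theory, and differentiation with respect to a parameter is a standard way to compute integrals. The count in 1.3.3 is the Laplace-transform counterpart of the binomial expansions in (b). Our contribution is only the resulting proof.

**0.3. Summary of this note.** In §1 we state Manin's theorem in its original generality. Its complete proof is subsection 1.3.

§2 is not needed for that proof. It shows that the same computation also gives two complements due to Choie and Ihara: the expression of the series through the integrals, and the passage to the cusp $z=0$.

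## §1. Iterated integrals at integer Mellin arguments

**1.1. Notation.** Fix $k\ge 1$ and integers $m_1,\dots ,m_k\ge 1$. For $a=1,\dots ,k$ consider the following 1-forms on the upper half-plane $H$:
$$
\omega_a=f_a(z)\,z^{m_a-1}dz,\qquad f_a(z)=\sum_{n\ge 1}c_{a,n}e^{2\pi inz},\qquad c_{a,n}=O(n^C).
\tag{1.1}
$$
They need not be distinct, and no modularity is assumed. (Our subscript $a$ stands for $v_a$ in [Ma].) For $z\in H$ put
$$
I_{i\infty}^z(\omega_k,\dots ,\omega_1):=
\int_{i\infty}^{z}\omega_k(z_k)\int_{i\infty}^{z_k}\omega_{k-1}(z_{k-1})\cdots \int_{i\infty}^{z_2}\omega_1(z_1),
\tag{1.2}
$$
with all integrals taken along the vertical ray above $z$. We abbreviate this $k$-fold integration to $\int_{\Delta(z)}$.

Throughout, $u_a:=n_1+\dots +n_a$. The multiple Dirichlet series in question are
$$
\Lambda(z;s_1,\dots ,s_k):=\sum_{n_1,\dots ,n_k\ge 1}
\frac{c_{1,n_1}\cdots c_{k,n_k}\,e^{2\pi iu_kz}}{u_1^{s_1}\cdots u_k^{s_k}} .
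\tag{1.3}
$$
They converge absolutely for $z\in H$.

**1.2. Theorem (Manin).** *For every $z\in H$,*
$$
\begin{aligned}
&(2\pi i)^{m_1+\dots +m_k}\,I_{i\infty}^z(\omega_k,\dots ,\omega_1)\\
&\quad=(-1)^{\sum_a(m_a-1)}\sum_{j_1,\dots ,j_k}(-1)^{j_k}
\left(\prod_{a=1}^k\frac{(m_a-1+j_{a-1})!}{j_a!}\right)(2\pi iz)^{j_k}\,\Lambda(z;s_1,\dots ,s_k),
\end{aligned}
\tag{1.4}
$$
*where $j_0=0$, the sum runs over the integers $0\le j_a\le m_a-1+j_{a-1}$, and $s_a=m_a+j_{a-1}-j_a$.*

The product $(2\pi iz)^{j_k}\Lambda(z;s_1,\dots ,s_k)$ is Manin's $L(z;\omega_k,\dots ,\omega_1;j_k,\dots ,j_1)$. Thus (1.4) is exactly formula (3.8) of [Ma].

**1.3. Proof of Theorem 1.2.**

**1.3.1. Pure exponentials.** Let $n_1,\dots ,n_k$ be positive *real* variables. Then
$$
(2\pi i)^k\int_{\Delta(z)}e^{2\pi i(n_1z_1+\dots +n_kz_k)}\,dz_1\cdots dz_k
=\frac1{u_1}\cdots \frac1{u_k}\cdot e^{2\pi iu_kz}=\Phi .
\tag{1.5}
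$$
Indeed, the $a$-th integration, together with one factor $2\pi i$, turns $e^{2\pi iu_az_a}$ into $e^{2\pi iu_az_{a+1}}/u_a$, where $z_{k+1}:=z$.

**1.3.2. Differentiation in the frequencies.** Apply to (1.5) the operator
$$
D:=\Bigl(\frac{\partial}{\partial n_1}\Bigr)^{m_1-1}\cdots \Bigl(\frac{\partial}{\partial n_k}\Bigr)^{m_k-1}.
$$
It multiplies the integrand by $\prod_a(2\pi iz_a)^{m_a-1}$. Now give the $n_a$ integer values, multiply by $c_{1,n_1}\cdots c_{k,n_k}$, and sum. The result is
$$
(2\pi i)^{m_1+\dots +m_k}\,I_{i\infty}^z(\omega_k,\dots ,\omega_1)
=\sum_{n_1,\dots ,n_k\ge 1}c_{1,n_1}\cdots c_{k,n_k}\,(D\Phi)(n_1,\dots ,n_k).
\tag{1.6}
$$
Dominated convergence justifies both the differentiation and the summation under the integral sign. In fact, for $n_a\ge 1/2$ and $\operatorname{Im}z_a\ge \operatorname{Im}z$ we have
$$
|e^{2\pi in_az_a}|\le e^{-\pi n_a\operatorname{Im}z}\cdot e^{-\pi (\operatorname{Im}z_a)/2}.
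$$
The first factor is summable against $n_a^C$, and the second is integrable along the ray against any power of $|z_a|$.

**1.3.3. The Leibniz rule.** Regard $D$ as a product of distinguishable first-order derivations, $m_b-1$ of which equal $\partial/\partial n_b$. By the Leibniz rule, $D\Phi$ is the sum over all ways of distributing them among the $k+1$ factors
$$
\frac1{u_1},\ \dots ,\ \frac1{u_k},\ e^{2\pi iu_kz}.
$$
On a function of $u_a$, the derivation $\partial/\partial n_b$ acts as $d/du_a$ if $b\le a$, and as zero if $b>a$. So we need only count distributions in which $1/u_a$ receives derivations with $b\le a$.

Go through the factors from left to right. Let $j_a$ be the number of derivations with $b\le a$ which remain unused after the first $a$ factors. The factor $1/u_a$ has $m_a-1+j_{a-1}$ derivations available: $m_a-1$ new ones and $j_{a-1}$ left over. It leaves any $j_a$ of them unused, where $0\le j_a\le m_a-1+j_{a-1}$, and takes the other $s_a-1$. For given $j_1,\dots ,j_k$ it therefore contributes
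$$
\binom{m_a-1+j_{a-1}}{j_a}\Bigl(\frac{d}{du_a}\Bigr)^{s_a-1}\frac1{u_a}
=\frac{(m_a-1+j_{a-1})!}{j_a!}\cdot \frac{(-1)^{s_a-1}}{u_a^{s_a}} .
\tag{1.7}
$$
The last $j_k$ derivations fall on the exponential and multiply it by $(2\pi iz)^{j_k}$.

Multiply these contributions, sum over $j_1,\dots ,j_k$, and insert the result in (1.6). Since $\sum_a(s_a-1)=\sum_a(m_a-1)-j_k$, we obtain (1.4). $\square$

**1.4. Example.** Let $k=2$, $m_1=m_2=2$, and write $w=2\pi iz$. Then
$$
D\Phi=\frac{\partial^2}{\partial n_1\partial n_2}\,\frac{e^{u_2w}}{u_1u_2}
=\left(\frac1{u_1^2u_2^2}-\frac{w}{u_1^2u_2}+\frac{2}{u_1u_2^3}-\frac{2w}{u_1u_2^2}+\frac{w^2}{u_1u_2}\right)e^{u_2w}.
$$
These five terms give the summands of (1.4) with $(j_1,j_2)=(0,0),(0,1),(1,0),(1,1),(1,2)$.

## §2. Generating series and the limit at the cusp

**2.1. Setup.** We keep $f_1,\dots ,f_k$ fixed and let $m=(m_1,\dots ,m_k)$ and $s=(s_1,\dots ,s_k)$ run over $k$-tuples of positive integers. Denote the left-hand side of (1.4) by $F(z;m)$.

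Let $x_1,\dots ,x_k$ be commuting formal variables, and put $X_a:=x_1+\dots +x_a$, $X_0:=0$. This substitution is well known from generating series of multiple zeta values: cf. [Go], [IKZ].

**2.2. Proposition.** *For $z\in H$ we have, in $\mathbf C[[x_1,\dots ,x_k]]$,*
$$
\sum_{m}F(z;m)\prod_{a=1}^k\frac{x_a^{m_a-1}}{(m_a-1)!}
=e^{2\pi iX_kz}\sum_{s}\Lambda(z;s)\prod_{a=1}^k(-X_a)^{s_a-1}.
\tag{2.1}
$$
*In particular, each $\Lambda(z;s)$ is a finite linear combination of the $F(z;m)$ with coefficients in $\mathbf Q[2\pi iz]$.*

**Proof.** By (1.6), the left-hand side is the coefficientwise sum, with weights $c_{1,n_1}\cdots c_{k,n_k}$, of the Taylor series of
$$
\Phi(n_1+x_1,\dots ,n_k+x_k)=\frac{e^{2\pi iX_kz}\,e^{2\pi iu_kz}}{(u_1+X_1)\cdots (u_k+X_k)} .
$$
Expanding each $1/(u_a+X_a)$ as a geometric series gives (2.1). For the last assertion, multiply (2.1) by $e^{-2\pi iX_kz}$, substitute $x_a=X_a-X_{a-1}$, and compare coefficients. $\square$

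We can now let $z$ tend to $0$. For cusp forms the next result is due to Choie and Ihara ([ChI], Corollary 1). It covers the terms set aside in [Ma], 3.1.2, Case 3.

**2.3. Proposition.** *Assume that all $f_a(iy)$ stay bounded as $y\to +0$, as is the case for cusp forms.*

*(i) The limits $\Lambda(0;s):=\lim_{y\to +0}\Lambda(iy;s)$ exist, and (1.4) holds at $z=0$, where only the terms with $j_k=0$ survive.*

*(ii) The series*
$$
\sum_{n_1,\dots ,n_k\ge 1}\frac{c_{1,n_1}\cdots c_{k,n_k}}{u_1^{s_1}\cdots u_{k-1}^{s_{k-1}}u_k^{\sigma}},
\tag{2.2}
$$
*convergent for large $\operatorname{Re}\sigma$, extends holomorphically to $\operatorname{Re}\sigma>0$. Its value at $\sigma=s_k$ is $\Lambda(0;s)$.*

**Proof.** (i) Each form $f_a(z)z^{m_a-1}dz$ is absolutely integrable along the positive imaginary axis. Hence $F(iy;m)\to F(0;m)$ for all $m$. By Proposition 2.2, every $\Lambda(iy;s)$ has a finite limit as well, and we may pass to the limit in the finite sum (1.4).

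(ii) Put
$$
g(y):=f_k(iy)\,\Lambda(iy;s_1,\dots ,s_{k-1})=\sum_{n\ge 1}b_ne^{-2\pi ny},
$$
where the second factor is formed from $f_1,\dots ,f_{k-1}$ and equals $1$ if $k=1$. The $b_n$ grow at most polynomially, and (2.2) equals $\sum b_nn^{-\sigma}$ for large $\operatorname{Re}\sigma$. By (i), $g$ is bounded near $0$, so $g(y)=O(e^{-2\pi y})$ on $(0,\infty)$. For $y>0$ and $\operatorname{Re}\sigma>0$, termwise integration gives
$$
\sum_{n\ge 1}\frac{b_ne^{-2\pi ny}}{n^{\sigma}}
=\frac{(2\pi)^{\sigma}}{\Gamma(\sigma)}\int_0^\infty g(y+t)\,t^{\sigma-1}dt .
$$
As $y\to +0$, dominated convergence shows that the right-hand side tends to the same expression with $y=0$, which is holomorphic for $\operatorname{Re}\sigma>0$. The left-hand side tends to (2.2) when $\operatorname{Re}\sigma$ is large, and to $\Lambda(0;s)$ when $\sigma=s_k$. $\square$

## References

Statement numbers refer to the e-print versions.

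[BD] K. Bringmann, N. Diamantis. *Iterated integrals and cohomology.* e-Print arXiv:2412.10234.

[ChI] Y. Choie, K. Ihara. *Iterated period integrals and multiple Hecke $L$-functions.* Manuscripta Math. 142 (2013), 245–255. e-Print arXiv:1206.5068.

[Go] A. Goncharov. *Multiple polylogarithms, cyclotomy and modular complexes.* Math. Res. Letters 5 (1998), 497–516.

[IKZ] K. Ihara, M. Kaneko, D. Zagier. *Derivation and double shuffle relations for multiple zeta values.* Compos. Math. 142 (2006), 307–338.

[J] Z. Jin. *Iterated Eisenstein $\tau$-integrals and multiple Eisenstein $L$-series.* e-Print arXiv:1901.01019.

[Ma] Yu. I. Manin. *Iterated integrals of modular forms and noncommutative modular symbols.* In: Algebraic Geometry and Number Theory, Progr. Math. 253, Birkhäuser, 2006, 565–597. e-Print math.NT/0502576.

[Y] M. Yokomizo. *Multiple modular $L$-functions and modular iterated integrals.* e-Print arXiv:2605.05672.
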